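# The Berry Phase on Moyal Space-time to All Orders in θ

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the adiabatic phase of quantum systems on (1+1)D Moyal space-time without truncating in the noncommutativity parameter θ. For any polynomial Hamiltonian with an isolated level, degenerate or not, the adiabatic connection is the usual one plus a single term linear in θ. For the forced harmonic oscillator we prove an adiabatic expansion to all orders that is uniform over all real θ, and obtain an exact formula for the Berry phase. At its leading order, the level dependence of this phase is −3 times the value previously derived from the linearised Hamiltonian.

## 1. From operator time to an emergent Berry phase

Gravitational limits on localising an event suggest that time and position should not commute [1]. Balachandran, Govindarajan, Molina and Teotonio-Sobrinho [2] showed that the relation $[\hat t,\hat x]=i\theta$ is compatible with unitary quantum mechanics, and that it leaves the spectra of time-independent Hamiltonians unchanged. A Hilbert-Schmidt (HS) operator version of the theory was developed in [3].

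Driven systems are therefore the natural place to look for θ. Chandra [4] considered the forced harmonic oscillator (FHO)

$$\hat H=\frac{\hat P_x^2}{2m}+\frac12m\omega^2\hat X^2+\frac12\{f(\hat T),\hat X\}+g(\hat T)\hat P_x \tag{1.1}$$

and computed its transition amplitudes to first order in θ. Chakraborty, Nandi and Chakraborty [5] studied it under slow periodic driving. Their result is the main result of the article [6] by Chakraborty, Nandi, Pal and Chakraborty, and is also presented in [7]. They linearise the effective Hamiltonian in θ and find that the creation operator acquires, in one cycle, the geometric phase

$$\Phi_G=-\frac\theta2\oint\frac{d\dot f}{\Omega},\qquad \Omega^2=\omega^2(1-2m\theta\dot g)-\theta^2\dot f^2 . \tag{1.2}$$

In terms of the Berry phases $\gamma_n$ of the levels, $\Phi_G$ stands for $\gamma_n-\gamma_{n+1}$. We know of no later treatment that goes beyond this approximation.

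## 2. Quantum space-time: what survives slow driving?

Let the drive have period $2\pi/\nu$, and put

$$s=\nu t,\qquad \kappa=\theta\nu .$$

From now on $f$ and $g$ are smooth, real, $2\pi$-periodic functions of $s$. A prime on a function of $s$ denotes $\partial_s$, and $\hbar=1$. Expanding (1.2) gives

$$\Phi_G=-\frac{m\kappa^2}{2\omega}\oint g'f''\,ds+O(\kappa^3). \tag{2.1}$$

This shows two difficulties. The phase is of order $\theta^2$, which is the order discarded from the Hamiltonian. It also vanishes in the adiabatic limit $\nu\to0$. So the question whether θ leaves a geometric trace in that limit has remained open.

In this article we answer that question and compute the Berry phase of the untruncated model. Section 3 sets up the exact evolution. Section 4 treats general Hamiltonians at fixed θ, where a rate-independent phase linear in θ does appear (Result 1). Section 5 treats the FHO uniformly in θ (Result 2), corrects (2.1) (Result 3), and gives the weak-drive phase in closed form for all κ (Result 4).

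Our tools are those of adiabatic perturbation theory [8, 9]. Terms that accompany the Berry connection when slow variables fail to commute are familiar from multicomponent WKB theory [9, 10], and the term found in Section 4 is of that general kind.

## 3. Space-time NCQM without truncation

### 3.1 The effective commutative Hamiltonian

In the HS formulation of noncommutative quantum mechanics (NCQM) [3, 6], a state is an operator $\psi(\hat t,\hat x)$. The coordinates $\hat T,\hat X$ act on it by left multiplication. The momenta act by $\hat P_x\psi=-\theta^{-1}[\hat t,\psi]$ and $\hat P_t\psi=\theta^{-1}[\hat x,\psi]$. Physical states obey $(\hat P_t+\hat H)\psi=0$.

Write ψ as a superposition of ordered waves $e^{i\xi\hat x}e^{-iE\hat t}$, and let $\psi_c(x,t)$ be the same superposition of $e^{i\xi x-iEt}$. Since $\hat t\,e^{i\xi\hat x}=e^{i\xi\hat x}(\hat t-\theta\xi)$, the operators act on $\psi_c$ as

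$$\hat X\to x,\qquad \hat P_x\to p=-i\partial_x,\qquad \hat T\to t-\theta p,\qquad \hat P_t\to-i\partial_t . \tag{3.1}$$

This representation is the one of [2, 4]. It is also that of [5, 6], because the coherent-state symbol of an ordered wave is $Se^{i\xi x-iEt}$, where $S=e^{\frac\theta4(\partial_t^2+\partial_x^2)}e^{-\frac{i\theta}2\partial_t\partial_x}$ is their similarity transformation. As in those works, the physical norm is the $L^2(dx)$ norm of $\psi_c$. We drop the subscript $c$.

Consider a loop of Hamiltonians $H(s)=\sum_jR_j(s)O_j$. The sum is finite and the $R_j$ are smooth, real and $2\pi$-periodic. Each $O_j$ is a symmetric polynomial in $x$ and $p$, possibly with matrix coefficients. We place the system on Moyal space-time with the ordering used in (1.1), namely $\hat H=\frac12\sum_j\{R_j(\nu\hat T),O_j\}$. The constraint then reads, exactly,

$$i\nu\,\partial_s\psi=H_\kappa(s)\psi,\qquad H_\kappa(s)=\frac12\sum_j\{R_j(s-\kappa p),O_j\}. \tag{3.2}$$

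The operator $H_\kappa(s)$ is symmetric and continuous on the Schwartz space $\mathcal S$. For $|\kappa|\le1$ and $\phi\in\mathcal S$,

$$\|(H_\kappa-H)\phi\|\le C_\phi|\kappa|,\qquad \big\|\big(H_\kappa-H+\tfrac\kappa2\{p,H'\}\big)\phi\big\|\le C_\phi\kappa^2, \tag{3.3}$$

where $C_\phi$ is a Schwartz seminorm of φ. Indeed, the Taylor remainders of $R_j(s-\kappa p)$ are $\kappa p$ and $\kappa^2p^2$ times functions of $\kappa p$ that are bounded together with all their derivatives.

### 3.2 Schrödinger equation and an error estimate

For a general polynomial $H$ we do not assume that $H_\kappa$ generates a unitary propagator. We call a weakly continuous $\psi:[0,2\pi]\to L^2$ a *solution* of (3.2) if $\|\psi(s)\|\le\|\psi(0)\|$ and

$$\frac{d}{ds}\langle\phi,\psi\rangle=\frac1{i\nu}\langle r,\psi\rangle,\qquad r:=(H_\kappa-i\nu\partial_s)\phi, \tag{3.4}$$

for every smooth $\mathcal S$-valued $\phi(s)$. When a unitary propagator exists, its orbits are solutions.

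Solutions exist for all initial data. To see this, project (3.2) on the first $J$ Hermite functions. The projected equation conserves the norm, and each Hermite coefficient is Lipschitz in $s$ uniformly in $J$. A diagonal subsequence therefore converges weakly for every $s$. Hermite expansions converge in $\mathcal S$, so the limit satisfies (3.4).

To compare a solution with a trial function φ, set

$$D(s)=\|\psi(0)\|^2+\|\phi(s)\|^2-2\,\mathrm{Re}\langle\phi(s),\psi(s)\rangle\ \ge\ \|\psi(s)-\phi(s)\|^2 .$$

Equality holds at $s=0$. By (3.4) and the symmetry of $H_\kappa$,

$$D'=2\,\mathrm{Re}\big[(i\nu)^{-1}\langle r,\phi-\psi\rangle\big]\le2\nu^{-1}\|r\|\sqrt D .$$

Integrating, we get

$$\|\psi(s)-\phi(s)\|\le\|\psi(0)-\phi(0)\|+\frac1\nu\int_0^s\|r\|\,ds_1 . \tag{3.5}$$

Below, constants $C$ may depend on the loop, the level and the order of expansion. They never depend on θ or ν.

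## 4. Emergence of a geometric phase linear in θ

### 4.1 The adiabatic connection

We assume that the commutative Hamiltonian has an isolated level in the following sense.

**(G)** There are a smooth eigenvalue $E(s)$ of $H(s)$ and orthonormal eigenvectors $u_1(s),\dots,u_d(s)$, which are smooth, periodic and $\mathcal S$-valued. For every smooth $\mathcal S$-valued $w(s)$, the equation $(H-E)y=w-\sum_a\langle u_a,w\rangle u_a$ has a smooth $\mathcal S$-valued solution $y=\mathcal Rw$.

Take the trial function

$$\phi=e^{-\frac i\nu\int_0^sE}\,(\phi_0+\nu\phi_1),\qquad \phi_0=\sum_ac_a(s)u_a(s).$$

By (3.3), the terms of order ν in $r$ cancel if

$$(H-E)\phi_1=i\phi_0'+\tfrac\theta2\{p,H'\}\phi_0 . \tag{4.1}$$

The right side is orthogonal to all the $u_a$ precisely when $dc=i\mathcal A\,c$, where

$$\boxed{\ \mathcal A_{ab}=i\langle u_a,du_b\rangle+\frac\theta2\,\big\langle u_a,\{p,dH\}\,u_b\big\rangle\ } \tag{4.2}$$

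Let $c$ solve this equation with $|c(0)|=1$. The matrix $\mathcal A$ is Hermitian, so $|c|=1$ and $|c'|\le C(1+|\theta|)$. Equation (4.1) is then solved by

$$\phi_1=\sum_bc_b\Big(\mathcal R[iu_b']+\tfrac\theta2\,\mathcal R[\{p,H'\}u_b]\Big).$$

Each Schwartz seminorm of $\phi_1$ is $O(1+|\theta|)$, and $\|\phi_1'\|=O(1+\theta^2)$. Up to the dynamical phase factor, the residual is

$$r=\big(H_\kappa-H+\tfrac\kappa2\{p,H'\}\big)\phi_0+\nu(H_\kappa-H)\phi_1-i\nu^2\phi_1' .$$

For $|\kappa|\le1$, (3.3) gives $\|r\|\le C(1+\theta^2)\nu^2$, and we apply (3.5). For $|\kappa|>1$ we have $(1+\theta^2)\nu>2$, so the bound below is trivial. This proves the following.

**Result 1.** *Assume (G). For all real θ and all $\nu>0$, every solution with $\psi(0)=\sum_ac_a(0)u_a(0)$ and $|c(0)|=1$ satisfies*

$$\Big\|\psi(s)-e^{-\frac i\nu\int_0^sE}\sum_ac_a(s)u_a(s)\Big\|\le C(1+\theta^2)\,\nu,\qquad 0\le s\le2\pi, \tag{4.3}$$

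*where $c$ is parallel transported by (4.2). In particular, a simple level acquires the geometric phase*

$$\Gamma=\Gamma|_{\theta=0}+\theta\oint\mathrm{Re}\,\langle u,\,p\,dH\,u\rangle , \tag{4.4}$$

*and there are no corrections of higher order in θ.*

The first term of (4.2) is the connection of Berry [11] and of Wilczek and Zee [12]. The second is also a one-form on the space of Hamiltonians, so the holonomy does not depend on how the loop is parametrised.

The two terms can be told apart. Under $H\to\lambda H$ the first is unchanged and the second is multiplied by λ. Also, the proof used the operator ordering only through (3.3), so Weyl ordering gives the same connection.

### 4.2 Driven oscillators

Take

$$H=\tfrac12\zeta^{T}M\zeta+h,\qquad \zeta=(x-x_0,\;p-p_0)^T,$$

where $x_0$, $p_0$, $h$ and the real positive definite matrix $M$ all depend on $s$. Put $\Omega=\sqrt{\det M}$. Translations in $x$ and $p$, a dilatation and a factor $e^{i\mu x^2}$ bring $H$ to the form $\Omega(a^\dagger a+\frac12)+h$. These maps are smooth and periodic in $s$ and preserve $\mathcal S$. Hence (G) holds for each level $E_n=h+(n+\frac12)\Omega$.

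We have $dH=\frac12\zeta^TdM\,\zeta-\zeta^TM\,(dx_0,dp_0)^T+dh$. In the $n$-th state the odd moments of ζ vanish, and $\mathrm{Re}\langle\zeta\zeta^T\rangle=(n+\frac12)\Omega M^{-1}$. Writing $p=p_0+(p-p_0)$ and using $\langle dH\rangle=dE_n$, we find

$$\mathrm{Re}\langle p\,dH\rangle=p_0\,dE_n-(n+\tfrac12)\,\Omega\,dp_0 .$$

An integration by parts then gives

$$\Gamma_n=\Gamma_n|_{\theta=0}+\theta\oint p_0\;d\big[h+(2n+1)\Omega\big]. \tag{4.5}$$

The part $\theta\oint p_0\,dh$ has a classical meaning. It is the Chern-Simons term $\frac\theta2\epsilon^{\mu\nu}p_\mu\,dp_\nu$ of the Lagrangian in [6], integrated along the path $(p_t,p_x)=(-h,p_0)$ of the equilibrium.

For the FHO we have $x_0=-f/m\omega^2$, $p_0=-mg$ and $h=-f^2/2m\omega^2-mg^2/2$. The eigenfunctions are $e^{ip_0x}$ times real functions centred at $x_0$. So $\Gamma_n|_{\theta=0}=\oint p_0\,dx_0$, the known phase of a displaced oscillator [13]. Three cases are worth recording.

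*(i) The oscillator (1.1).* For every $n$ and every θ,

$$\Gamma_n=\frac1{\omega^2}\oint(1+\theta f)\,g\,df . \tag{4.6}$$

For the figure-eight loop $f=\alpha\sin s$, $g=\beta\sin2s$, the commutative part vanishes and $\Gamma_n=\pi\theta\alpha^2\beta/2\omega^2$. Since (4.6) is independent of $n$, it cannot be seen in the evolution of $a^\dagger$ studied in [5, 6].

*(ii) Spin-dependent forces.* Replace $(f,g)$ by $(\sigma_3f,\sigma_3g)$. Each level becomes doubly degenerate, and the two spin states share their dynamical and commutative phases. One cycle leaves the relative phase $2\theta\omega^{-2}\oint fg\,df$, which makes the θ-term of (4.6) observable.

*(iii) A modulated trap.* Let $f=0$ and let ω depend on $s$. Then

$$\Gamma_n=-(2n+1)\,m\theta\oint g\,d\omega . \tag{4.7}$$

This is an effect of the kind sought in [5, 6]. It depends on the level and is absent at $\theta=0$. Unlike (2.1), it is of first order in θ and persists as $\nu\to0$.

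## 5. The forced oscillator at arbitrary θ

Result 1 loses its force when $\kappa=\theta\nu$ is of order one. For (1.1), with ω constant, we now remove every restriction on θ.

### 5.1 Reduction to a real Schrödinger operator

We work in momentum space, where $x=i\partial_p$. Put $k=m\omega^2$, $f_\kappa=f(s-\kappa p)$ and $g_\kappa=g(s-\kappa p)$. Completing the square in $x$ gives

$$H_\kappa=\frac k2\Big(x+\frac{f_\kappa}k\Big)^2+\frac{p^2}{2m}+w,\qquad w=p\,g_\kappa-\frac{f_\kappa^2}{2k}.$$

Define $\chi(s,p)=k^{-1}\int_0^pf(s-\kappa y)\,dy$. Then

$$H_\kappa=e^{i\chi}Ke^{-i\chi},\qquad K=K_0+w,\qquad K_0=-\frac k2\partial_p^2+\frac{p^2}{2m}. \tag{5.1}$$

The function $\tilde\psi=e^{-i\chi}\psi$ obeys

$$i\nu\,\partial_s\tilde\psi=(K+\nu\chi')\tilde\psi,\qquad \chi'=\frac{f(s)-f(s-\kappa p)}{k\kappa}, \tag{5.2}$$

with $\chi'=pf'/k$ at $\kappa=0$.

The key property is that $w$, χ and each of their $s$-derivatives are bounded by $C(1+|p|)$, *uniformly in κ*. They are therefore $K_0$-bounded with relative bound zero, uniformly in κ. So $K$ and $K+\nu\chi'$ are self-adjoint, with compact resolvent, on

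$$\mathcal D=D(K_0)=\{v\in L^2:\ \partial_p^2v,\ p^2v\in L^2\}.$$

The graph norms of the operators $K$ are uniformly equivalent to that of $K_0$.

By Kato's theorem [14], a family of self-adjoint operators that has a common domain, and is strongly $C^1$ on that domain, generates a unique unitary propagator. Thus the untruncated FHO has a unitary evolution for every θ. We write $U$ for the evolution of ψ over one period.

The eigenvalues $E_0<E_1<\dots$ of $K$ are simple. Indeed, the Wronskian of two eigenfunctions with the same eigenvalue is constant and integrable, hence zero. This argument applies to every real measurable $w$ with $|w|\le L(1+|p|)$.

Next, for fixed $n$ and $L$, the gap $E_{n+1}-E_n$ has a positive lower bound on this whole class. Suppose instead that it tends to zero along a sequence $w_j$. By the min-max principle the two eigenvalues stay bounded, so the two normalised eigenfunctions stay bounded in $\mathcal D$. Pass to a subsequence along which:

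- the eigenvalues converge;
- the eigenfunctions converge weakly in $\mathcal D$ and, by compactness, strongly in $L^2((1+p^2)dp)$;
- $w_j/(1+|p|)$ converges weak-* in $L^\infty$ to $w_\infty/(1+|p|)$.

Both eigenvalue equations then pass to the limit. The operator $K_0+w_\infty$ would have two orthonormal eigenfunctions with the same eigenvalue, which contradicts simplicity.

Let $v_n(s,p;\kappa)$ be the real normalised eigenfunction of $K$, and let $\mathcal R:L^2\to\mathcal D$ be the reduced resolvent at $E_n(s;\kappa)$. By the uniform gap and the Riesz formula, $E_n$, $v_n\in\mathcal D$ and $\mathcal R$ are smooth in $s$. All their $s$-derivatives are bounded uniformly in κ.

Moreover, $v_n$ returns to itself after a cycle, with no change of sign. This is because the homotopy $\lambda w$, $0\le\lambda\le1$, contracts the loop while keeping the level simple. The instantaneous eigenstates of $H_\kappa$ are $u_n=e^{i\chi}v_n$.

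### 5.2 The adiabatic series and the exact Berry phase

Set $\phi_0=v_n$. For $j\ge1$, define recursively

$$\mathcal E_j=\langle v_n,(\chi'-i\partial_s)\phi_{j-1}\rangle,\qquad \phi_j=-\mathcal R\Big[(\chi'-i\partial_s)\phi_{j-1}-\sum_{l=1}^{j}\mathcal E_l\,\phi_{j-l}\Big].$$

By induction, these are smooth and periodic in $s$, and depend on θ and ν only through κ. The $\mathcal E_j$ and the vectors $\phi_j\in\mathcal D$ are bounded, with all their $s$-derivatives, uniformly in κ. Since $v_n$ is real, $\mathcal E_1=\langle v_n,\chi'v_n\rangle$ is real.

Put $\tilde\phi=\sum_{j=0}^N\nu^j\phi_j$ and $\mathcal E=E_n+\sum_{j=1}^N\nu^j\mathcal E_j$. By construction, for $0<\nu\le1$,

$$\|(K+\nu\chi'-i\nu\partial_s-\mathcal E)\tilde\phi\|\le C\nu^{N+1}.$$

The factor $e^{-\frac i\nu\int_0^s\mathcal E}$ is bounded, because $E_n$ and $\mathcal E_1$ are real. By Duhamel's formula, $e^{-\frac i\nu\int_0^s\mathcal E}\tilde\phi$ stays within $C\nu^N$ of the solution of (5.2) with the same initial value.

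Unitarity now forces $\mathrm{Im}\,\nu^{-1}\oint\mathcal E\,ds=O(\nu^N)$. At fixed κ this quantity is a polynomial in ν of degree less than $N$, so it vanishes. Taking φ to be $e^{i\chi}\tilde\phi/\|\tilde\phi\|$ at $s=0$, we arrive at the following.

**Result 2.** *Fix $n\ge0$ and $N\ge1$. For every real θ and every $0<\nu\le1$ there is a unit vector φ with*

$$\|\phi-u_n(0)\|\le C\nu,\qquad \|U\phi-e^{i\Phi_n}\phi\|\le C\nu^N,$$

*where $C$ is independent of θ and*

$$\Phi_n=-\frac1\nu\oint E_n(s;\kappa)\,ds+\gamma_n(\kappa)+\sum_{j=1}^{N-1}\nu^j\delta_{n,j}(\kappa). \tag{5.3}$$

*The $\delta_{n,j}=-\oint\mathcal E_{j+1}\,ds$ are bounded real functions of κ. The Berry phase $\gamma_n=i\oint\langle u_n,du_n\rangle=-\oint\mathcal E_1\,ds$ is, exactly,*

$$\boxed{\ \gamma_n(\kappa)=\frac1{m\omega^2\kappa}\oint ds\int dp\;\big[f(s-\kappa p)-f(s)\big]\,v_n(s,p;\kappa)^2\ } \tag{5.4}$$

Two consequences follow directly. Let $f_0$ denote the mean of $f$.

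First, the Hellmann-Feynman formula gives $\partial E_n/\partial f_0=-\langle v_n,f_\kappa v_n\rangle/k$. The Berry phase is therefore determined by the spectrum alone:

$$\gamma_n(\kappa)=-\frac1\kappa\,\frac{\partial}{\partial f_0}\oint\big[E_n(s;\kappa)-E_n(s;0)\big]\,ds . \tag{5.5}$$

Second, in (5.4) we may replace $f(s)$ by $f_0$, and write $f-f_0=F''$ with $F$ periodic. Integrate by parts twice in $p$. Since $\partial_p^2(v_n^2)$ is uniformly bounded in $L^1$, we obtain

$$|\gamma_n(\kappa)|\le C|\kappa|^{-3}. \tag{5.6}$$

So strong noncommutativity suppresses the Berry phase, including the part that is present at $\theta=0$.

### 5.3 Small κ: the level dependence

Write $q=f^2/2k$ and $V=p^2/2m+w$. Let $\langle\cdot\rangle$ denote expectation in $v_n$. Taylor's theorem gives

$$V=\frac{p^2}{2m}+pg-q+\kappa\,(pq'-p^2g')+O\big(\kappa^2(1+|p|^3)\big), \tag{5.7}$$

$$\partial_pV=\frac pm+g+\kappa(q'-2pg')+\kappa^2\Big(\frac32p^2g''-pq''\Big)+O\big(|\kappa|^3(1+|p|^3)\big), \tag{5.8}$$

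$$k\chi'=pf'-\frac\kappa2p^2f''+\frac{\kappa^2}6p^3f'''+O(|\kappa|^3p^4). \tag{5.9}$$

For small κ, the explicit terms of (5.7) define a harmonic oscillator. Put

$$p_0=-mg,\qquad p_1=m(2g'p_0-q'),\qquad \sigma=(n+\tfrac12)m\omega .$$

The $n$-th eigenfunction $\hat v$ of this oscillator has centre $p_0+\kappa p_1+O(\kappa^2)$ and variance $\sigma(1+m\kappa g')+O(\kappa^2)$. If $\hat E$ is its eigenvalue, then $\|(K-\hat E)\hat v\|=O(\kappa^2)$ by (5.7).

Also $\hat E=E_n(s;\kappa)+O(\kappa)$, because $|\partial_\kappa w|\le C(1+p^2)$ makes $K:\mathcal D\to L^2$ Lipschitz in κ. The uniform gap then yields $v_n=\pm\hat v+O(\kappa^2)$ in $\mathcal D$. The norm of $\mathcal D$ controls moments up to the fourth. Hence $\langle p^4\rangle=O(1)$ and

$$\langle p^2\rangle=p_0^2+\sigma+\kappa(2p_0p_1+m\sigma g')+O(\kappa^2),\qquad \langle p^3\rangle=p_0^3+3\sigma p_0+O(\kappa). \tag{5.10}$$

We need $\langle p\rangle$ to one order higher. The eigenvalue equation implies

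$$\partial_p\Big[\tfrac k2(\partial_pv_n)^2-(V-E_n)v_n^2\Big]=-v_n^2\,\partial_pV .$$

The bracket and its derivative are both integrable, so $\langle\partial_pV\rangle=0$. With (5.8) and (5.10) this gives

$$\langle p\rangle=p_0+\kappa p_1+m\kappa^2\Big[2g'p_1+q''p_0-\frac32g''(p_0^2+\sigma)\Big]+O(\kappa^3). \tag{5.11}$$

Now insert (5.9)–(5.11) into $\gamma_n=-\oint\langle\chi'\rangle\,ds$. The level enters only through σ. The term of order $\kappa\sigma$ is proportional to $\oint f''ds=0$. The terms of order $\kappa^2\sigma$ are

$$-\frac{m\kappa^2\sigma}{k}\oint\Big[-\frac32f'g''-\frac12f''g'-\frac12f'''g\Big]ds=-\frac{m\kappa^2\sigma}{k}\Big(\frac32-\frac12+\frac12\Big)\oint g'f''\,ds . \tag{5.12}$$

Collecting these, together with the σ-independent terms of order $1$ and κ, we obtain the following.

**Result 3.** *As $\kappa\to0$,*

$$\gamma_n(\kappa)=\frac1{\omega^2}\oint g\,df+\frac\kappa{\omega^2}\oint f'\Big(mgg'+\frac{ff'}{m\omega^2}\Big)ds+O(\kappa^2),$$

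*and*

$$\boxed{\ \gamma_n-\gamma_{n+1}=\frac{3m\kappa^2}{2\omega}\oint g'f''\,ds+O(\kappa^3)=-3\,\Phi_G+O(\kappa^3)\ } \tag{5.13}$$

Equation (5.12) locates the discrepancy. Its middle term is the only one present in the linearised Hamiltonian, and on its own it reproduces (2.1). The other two come from the cubic terms $\frac{\kappa^2}2\big(g''p^3+\frac12f''\{p^2,x\}\big)$ of $H_\kappa$. So (1.2) describes the truncated model, but at leading order it has neither the sign nor the size that (1.1) produces.

We can also compare with Section 4. First-order perturbation theory in (5.7) gives

$$\oint E_n(s;\kappa)\,ds=\oint E_n(s;0)\,ds-\frac{\kappa}{\omega^2}\oint fg\,df+O(\kappa^2).$$

At fixed θ, the first two terms of (5.3) therefore reproduce the commutative dynamical phase and (4.6), up to $O(\nu)$. The rate-independent θ-term sits inside the instantaneous energies of $H_\kappa$, which is why a computation of the Berry phase of $H_\kappa$ alone misses it.

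### 5.4 Weak driving at all κ

Replace $(f,g)$ by $(\lambda f,\lambda g)$, and expand $f=\sum_jf_je^{ijs}$ and $g=\sum_jg_je^{ijs}$. Let $|n\rangle$ and $\mathcal R_0$ be the eigenvector and reduced resolvent of $K_0$. Uniformly in κ,

$$v_n=|n\rangle-\lambda\,\mathcal R_0\,pg_\kappa|n\rangle+O(\lambda^2)\quad\text{in }\mathcal D .$$

The term of $\gamma_n$ linear in λ vanishes because $\oint\chi'ds=0$. Using (5.2) and $\langle n|\mathcal R_0=0$, we get

$$\gamma_n=-\frac{4\pi\lambda^2}{k\kappa}\sum_jf_j^*g_j\,\langle n|e^{ij\kappa p}\,\mathcal R_0\,p\,e^{-ij\kappa p}|n\rangle+O(\lambda^3). \tag{5.14}$$

For $\eta=m\omega\xi^2/2$, define $G_n(\eta)=\omega\langle n|e^{i\xi p}\mathcal R_0e^{-i\xi p}|n\rangle$. The matrix elements of the displacement operator [15] give

$$G_n(\eta)=e^{-\eta}\sum_{l\ne n}\frac{1}{l-n}\,\frac{a!}{b!}\,\eta^{\,b-a}\big[L_a^{(b-a)}(\eta)\big]^2, \tag{5.15}$$

where $a=\min(l,n)$, $b=\max(l,n)$, and $L_a^{(b-a)}$ is a Laguerre polynomial.

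In the position representation $|n\rangle$, $\mathcal R_0$, $e^{-i\xi p}$ and $ip$ are all real. Differentiating the definition of $G_n$ in ξ therefore gives

$$\langle n|e^{i\xi p}\mathcal R_0\,p\,e^{-i\xi p}|n\rangle=\frac{im\xi}{2}\,G_n'(\eta),\qquad G_n'=\frac{dG_n}{d\eta}.$$

We substitute this in (5.14) and pair $j$ with $-j$.

**Result 4.** *Uniformly for all real κ,*

$$\gamma_n(\kappa)=\frac{4\pi\lambda^2}{\omega^2}\sum_{j\ge1}j\,\mathrm{Im}(f_j^*g_j)\;G_n'\Big(\frac{m\omega j^2\kappa^2}{2}\Big)+O(\lambda^3). \tag{5.16}$$

Each harmonic of the commutative phase is thus multiplied by an explicit form factor. The terms with $|l-n|\le2$ in (5.15) give

$$G_n'(\eta)=1-3(n+\tfrac12)\eta+O(\eta^2),$$

which confirms the coefficient in (5.13) by a separate route.

For the ground state, $G_0=e^{-\eta}\sum_{l\ge1}\eta^l/(l\cdot l!)$, and so

$$G_0'(\eta)=e^{-\eta}\Big[1-\sum_{l\ge1}\frac{\eta^l}{l\,(l+1)!}\Big]. \tag{5.17}$$

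The bracket is strictly decreasing, positive at $\eta=1$ and negative at $\eta=2$. For a single-harmonic elliptical drive, the leading weak-drive Berry phase of the ground state therefore changes sign exactly once as $|\kappa|$ grows. This happens at a value of $m\omega\theta^2\nu^2$ between 2 and 4. Beyond that point the phase has the sign opposite to the commutative one, and it then decays as (5.6) requires.
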